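\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{BC}{Bondal's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\numberwithin{equation}{section}

\begin{document}

\title{Degrees of leaves for flags of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M25; Secondary 32S65, 57R32, 32Q15}
\keywords{Holomorphic foliations, Flags, Baum--Bott classes, Ball quotients.}

\begin{abstract}
Let $\F$ be a regular holomorphic foliation of dimension $p$ and codimension $q$ on a compact K\"ahler manifold $M$. The $p$-th power of a K\"ahler class defines an element of $H^p(M,K_\F)$, which plays the role of the degree of a leaf. We determine the pairs $(p,q)$ for which it can never vanish: they are those with $p=1$ or $q=1$. The counterexamples come from flags of foliations over ball quotients. We compute their Baum--Bott classes and show that the degree of these classes changes sign inside the ample cone.
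\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two foliations $\F_1\subset\F_2$ on a complex manifold form a flag. Bott's theorem, and its version for flags in \cite{BCL}, describe what happens to the characteristic classes of the normal bundles in weights above the codimension: they vanish, or they localize at the singular set \cite{BB}. This paper is about the last weight in which they survive.

For a fibration, a class of this weight is a multiple of the class of a fibre, and a fibre has positive degree for every K\"ahler class. For a regular foliation $\F$ of dimension $p$ whose leaves are not compact, there is a substitute for this degree. It is the restriction $x_\F^p\in H^p(M,K_\F)$ of the $p$-th power of the K\"ahler class $x$. We study the following question:

\smallskip
\emph{Is $x_\F^p$ always different from zero?}
\smallskip

Non-vanishing statements of this kind underlie the bounds of Esteves and Kleiman for invariant subvarieties \cite{EK1,EK2}. Druel, Pereira, Pym and Touzet \cite{DPPT} extended their method under the hypothesis that there is a closed positive directed current, and used it to prove Bondal's conjecture in dimension five. It is natural to ask whether regularity and integrability can replace that hypothesis.

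The answer is yes in dimension one and in codimension one (Theorem \ref{positive}). These two cases follow from classical arguments, and we claim no novelty for them. Our main result is that \emph{the answer is no in every other dimension and codimension} (Theorem \ref{main} and Corollary \ref{allpq}). The basic example is a regular flag on a projective fourfold, in which $\F_2$ has no proper invariant subvariety.

The construction uses two classical objects on a ball quotient, the flat projective bundle and the foliation by complex geodesics. Its signs are those of Hirzebruch's proportionality principle \cite{Hir}. The new point is that, after one blow-up, the ample cone crosses the wall on which the degree vanishes.

This result falls short of the main open problems of the subject. It neither proves nor disproves Bondal's conjecture; it only rules out one general approach to it, as we explain in Section \ref{res}. It has no bearing on the rationality conjectures of \cite{BB,BCL}, for which we refer to the recent work of Corr\^ea and Seade \cite{CS}.

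\section{Baum--Bott classes and degrees of leaves}

Throughout, $M$ is a connected compact K\"ahler manifold of dimension $n$. We identify $H^{j,j}(M)$ with $H^j(M,\Omega^j_M)$.

\subsection{Leaf classes}

A regular foliation $\F$ of dimension $p\geq1$ and codimension $q=n-p\geq1$ is an involutive subbundle $T_\F\subset TM$ of rank $p$. We put $N_\F=TM/T_\F$ and $K_\F=\det T_\F^*$. For $x\in H^1(M,\Omega^1_M)$, we denote by $x_\F$ its image in $H^1(M,T_\F^*)$. Thus $x_\F^j\in H^j(M,\bigwedge^jT_\F^*)$.

\begin{definition}
A \emph{leaf class} of $\F$ is an element of the image of the natural map
$$H^q(M,\det N_\F^*)\longrightarrow H^q(M,\Omega^q_M).$$
The \emph{degree} of a leaf class $\ell$ with respect to $x$ is $\int_M\ell\,x^p$.
\end{definition}

\begin{lemma}\label{duality}
We have $x_\F^p=0$ if and only if every leaf class has degree zero with respect to $x$.
\end{lemma}

\begin{proof}
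The wedge product $\det N_\F^*\otimes\Omega^p_M\to K_M$ factors through an isomorphism $\det N_\F^*\otimes K_\F\simeq K_M$. So the degree of the image of $\ell\in H^q(M,\det N_\F^*)$ is the Serre pairing of $\ell$ with $x_\F^p\in H^p(M,K_\F)$. This pairing is perfect.
\end{proof}

\begin{example}\label{current}
Let $T\neq0$ be a closed positive current of bidegree $(q,q)$ which is \emph{directed} by $\F$, that is, $T\wedge\eta=0$ for every local section $\eta$ of $N_\F^*$. A compact leaf gives such a current. Then $T$ is a $\bar\partial$-closed $(0,q)$-current with values in $\det N_\F^*$. It defines a leaf class of positive degree for every K\"ahler class.
\end{example}

\subsection{Bott's vanishing theorem}

A partial connection on a line bundle $L$ along $\F$ is a $\C$-linear map of sheaves $\nabla:L\to T_\F^*\otimes L$ with $\nabla(fs)=df|_{T_\F}\otimes s+f\nabla s$. If $g_{ij}$ are transition functions of $L$, the obstruction to its existence is the class of the cocycle $d\log g_{ij}|_{T_\F}$. Hence $L$ has a partial connection if and only if $c_1(L)_\F=0$. The Bott connection shows that this holds for $L=\det N_\F$.

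The following is the form of Bott's theorem that we need.

\begin{lemma}\label{bott}
Let $y_1,\dots,y_{q+1}\in H^1(M,\Omega_M^1)$ satisfy $(y_i)_\F=0$. Then $y_1\cdots y_q$ is a leaf class, and $y_1\cdots y_{q+1}=0$.
\end{lemma}

\begin{proof}
Each $y_i$ lifts to $H^1(M,N_\F^*)$. A product of $j$ of them therefore lifts to $H^j(M,\bigwedge^jN_\F^*)$.
\end{proof}

\subsection{Dimension one and codimension one}

\begin{thm}\label{positive}
Let $\F$ be a regular foliation with $p=1$ or $q=1$. Then $x_\F^p\neq0$ for every K\"ahler class $x$.
\end{thm}

\begin{proof}
If $p=1$ and $x_\F=0$, Lemma \ref{bott} gives $x^n=0$, which is absurd.

Suppose $q=1$ and put $y=c_1(N_\F)$. By Lemma \ref{bott}, $y$ is a leaf class and $y^2=0$. If $\int_My\,x^{n-1}\neq0$, we conclude by Lemma \ref{duality}. Otherwise the Hodge index theorem gives $y=0$, so $N_\F$ has a flat Hermitian metric. The form $\eta\in H^0(M,\Omega^1_M\otimes N_\F)$ defining $\F$ is then closed for the flat connection, by the K\"ahler identities. Consequently $i\eta\wedge\bar\eta$ is a non-zero closed positive form directed by $\F$. Example \ref{current} and Lemma \ref{duality} finish the proof.
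\end{proof}

\section{Determination of the degrees for a flag over a ball quotient}

\subsection{Construction of the flag}

Fix $m\geq2$. Let $H=\C^{m+1}$ carry the Hermitian form
$$-|z_0|^2+|z_1|^2+\dots+|z_m|^2,$$
and let $\B\subset\PP(H)$ be the ball of negative lines. All projective spaces and bundles parametrize lines. By Borel's theorem \cite{Bo2}, there is a torsion-free cocompact lattice $\Gamma\subset SU(m,1)$. It acts freely on $\B$, and $W=\Gamma\backslash\B$ is a projective manifold with ample canonical bundle.

Let $V=\Gamma\backslash(\B\times H)$ be the associated flat bundle, $\lambda\subset V$ the tautological line bundle, and $Q=V/\lambda$. Since $\det V$ is trivial and $TW=\lambda^*\otimes Q$, we have $K_W=\lambda^{m+1}$. So $\lambda$ is ample.

Consider the manifolds
\begin{align*}
\mathrm{Fl}&=\{(\xi,\Pi):\ \xi\subset\Pi\subset H,\ \dim\xi=1,\ \dim\Pi=2\},\\
\widetilde M&=\{(z,\xi,\Pi)\in\B\times\mathrm{Fl}:\ z\subset\Pi\},
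\end{align*}
and put $M=\Gamma\backslash\widetilde M$. It has dimension $2m$. The pair $(\xi,\Pi/\lambda)$ embeds $M$ in $\PP(V)\times_W\PP(Q)$, so $M$ is projective. The first projection
$$b:M\longrightarrow\PP(V)$$
is the blow-up of the section $\sigma=\PP(\lambda)$. Its exceptional divisor is $E=\{\xi=z\}$.

The manifold $\widetilde M$ is open in the $\PP^1$-bundle $\PP(\Pi)$ over $\mathrm{Fl}$. Hence both $\Gamma$-equivariant maps
$$f_1:\widetilde M\to\mathrm{Fl},\qquad f_2:\widetilde M\to\PP(H),\quad f_2(z,\xi,\Pi)=\xi,$$
are submersions. Their fibres define a flag of regular foliations $\F_1\subset\F_2$ on $M$, of dimensions $1$ and $m$. The non-empty fibres of $f_1$ are discs. The fibre $f_2^{-1}(\xi)$ is $\B$ blown up at $\xi$ if $\xi\in\B$, and is $\B$ otherwise.

We also write $\xi$ and $\Pi$ for the tautological bundles on $M$, and we set
$$k=c_1(\lambda),\qquad h=c_1(\xi^*),\qquad e=[E],\qquad v=\int_Wk^m>0.$$
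The map $\xi\to\Pi/\lambda$ has zero divisor $E$. Therefore
\begin{equation}\label{taut}
c_1\big((\Pi/\lambda)^*\big)=h-e,\qquad c_1(\Pi^*)=h-e-k.
\end{equation}

\begin{proposition}\label{minimal}
The only closed analytic subsets of $M$ invariant by $\F_2$ are $\emptyset$ and $M$.
\end{proposition}

\begin{proof}
The submersion $f_2$ is surjective and has connected fibres. An invariant analytic subset thus lifts to $f_2^{-1}(A)$, where $A\subset\PP(H)$ is analytic and $\Gamma$-invariant. By Chow's theorem $A$ is algebraic. By Borel's density theorem \cite{Bo1}, $\Gamma$ is Zariski dense in $SL(H)$. So $A$ is invariant by $SL(H)$, which is transitive on $\PP(H)$.
\end{proof}

\subsection{Ample classes}

We use two standard facts \cite[\S6.2]{Laz}. An extension of nef bundles is nef. A nef bundle twisted by an ample rational class is ample.

\begin{lemma}\label{nef}
The bundles $Q^*$ and $V^*\otimes\lambda$ on $W$ are nef.
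\end{lemma}

\begin{proof}
Give $Q\simeq\lambda^\perp$ the metric induced by the Hermitian form. Write $\lambda_z=\C\cdot(1,z)$ with $z\in\C^m$, $|z|<1$. The classes of the vectors $(0,w)$, $w\in\C^m$, trivialize $Q$ holomorphically over $\B$, and orthogonal projection gives
$$\|w\|_z^2=|w|^2+\frac{|\langle w,z\rangle|^2}{1-|z|^2}.$$
This frame is normal at $z=0$. The curvature at that point, evaluated on $w$ and on a tangent vector $u$, is $-|\langle w,u\rangle|^2\leq0$. The metric is invariant under $SU(m,1)$, so $Q$ is Griffiths semi-negative everywhere. Hence $Q^*$ is nef.

The second assertion follows from the exact sequence
$$0\longrightarrow Q^*\otimes\lambda\longrightarrow V^*\otimes\lambda\longrightarrow\OO_W\longrightarrow0.\qedhere$$
\end{proof}

\begin{proposition}\label{ample}
For all positive integers $\alpha,\beta,\gamma$, the class
\begin{equation}\label{x}
x=\alpha k+\beta(h+k)+\gamma(h-e)
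\end{equation}
is the first Chern class of an ample line bundle on $M$.
\end{proposition}

\begin{proof}
The class $h+k$ is the hyperplane class of $\PP(V\otimes\lambda^*)=\PP(V)$. By Lemma \ref{nef} and the ampleness of $\lambda$, the class $\frac\alpha2k+\beta(h+k)$ is ample on $\PP(V)$. By \eqref{taut}, $h-e$ comes from the hyperplane class of $\PP(Q)$. For the same reason, $\frac\alpha2k+\gamma(h-e)$ comes from an ample class on $\PP(Q)$. Since $M$ embeds in $\PP(V)\times\PP(Q)$, the sum of the two classes is ample on $M$.
\end{proof}

\subsection{The Baum--Bott classes and their degrees}

The bundles $\xi$ and $\Pi$ are descended from equivariant bundles on $\PP(H)$ and $\mathrm{Fl}$ respectively. So $\xi$ has a partial connection along $\F_2$, and $\det\Pi$ has one along $\F_1$. By Lemma \ref{bott},
$$\ell_2=h^m\qquad\text{and}\qquad\ell_1=h^m\,c_1(\Pi^*)^{m-1}$$
are leaf classes of $\F_2$ and $\F_1$, and $h^{m+1}=0$.

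We have $N_{\F_2}=b^*T_{\PP(V)/W}$. As $V$ is flat, the Euler sequence gives $c(N_{\F_2})=(1+h)^{m+1}$. Thus every monomial of weight $m$ in the Chern classes of $N_{\F_2}$ is a positive multiple of $\ell_2$.

\begin{thm}\label{main}
Let $(\F_1,\F_2)$ be the flag constructed above, and let $x$ be the ample class \eqref{x}.
\begin{enumerate}
\item The space of leaf classes of $\F_2$ is the line spanned by $\ell_2$.
\item The degrees of $\ell_1$ and $\ell_2$ are
$$\int_M\ell_1\,x=(-1)^{m-1}(\alpha+\beta+\gamma)\,v,\qquad
\int_M\ell_2\,x^m=\big((\alpha+\beta)^m-(-\gamma)^m\big)\,v.$$
\item If $m$ is even, the degree of $\ell_2$ takes both signs on the ample cone, and
$$x_{\F_2}^m=0\ \text{ in }H^m(M,K_{\F_2})\quad\Longleftrightarrow\quad\gamma=\alpha+\beta.$$
\end{enumerate}
\end{thm}

\begin{proof}
We first compute the intersection numbers. The centre $\sigma$ has codimension $m$, so $b_*(e^j)=0$ for $0<j<m$ and $b_*(e^m)=(-1)^{m-1}[\sigma]$. On $\sigma$ we have $\xi=\lambda$, that is, $h|_\sigma=-k$. The projection formula gives
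\begin{equation}\label{numbers}
\int_Mh^mk^m=v,\qquad \int_Mh^mk^{m-j}e^j=0\quad(0<j<m),\qquad\int_Mh^me^m=-v.
\end{equation}

(1) Let $\rho:\PP(V)\to W$ be the projection. We have $Rb_*\OO_M=\OO_{\PP(V)}$ and $R\rho_*K_{\PP(V)/W}=\OO_W[-m]$. Hence
$$H^m(M,\det N_{\F_2}^*)=H^m(\PP(V),K_{\PP(V)/W})=H^0(W,\OO_W)=\C.$$
The leaf class $\ell_2$ is non-zero by \eqref{numbers}, so it spans the image of this space.

(2) Write $x=(\alpha+\beta)k+(\beta+\gamma)h-\gamma e$. Using $h^{m+1}=0$ and \eqref{taut}, we obtain
\begin{align*}
\ell_2\,x^m&=h^m\big((\alpha+\beta)k-\gamma e\big)^m,\\
\ell_1\,x&=(-1)^{m-1}h^m(k+e)^{m-1}\big((\alpha+\beta)k-\gamma e\big).
\end{align*}
Both formulas now follow from \eqref{numbers}.

(3) For $m$ even, the degree of $\ell_2$ has the sign of $\alpha+\beta-\gamma$. We conclude by Proposition \ref{ample}, part (1) and Lemma \ref{duality}.
\end{proof}

\begin{example}\label{fourfold}
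Take $m=2$ and $(\alpha,\beta,\gamma)=(1,1,2)$. Then $M$ is a projective fourfold and $\F_2$ is a regular foliation by surfaces. All its leaves are Zariski dense, by Proposition \ref{minimal}. The line bundle
$$L=\lambda^{2}\otimes\xi^{-3}\otimes\OO_M(-2E)$$
is ample, and $c_1(L)_{\F_2}^2=0$.
\end{example}

\begin{corollary}\label{allpq}
Let $p,q\geq1$. There exist a compact K\"ahler manifold, a regular foliation $\F$ on it of dimension $p$ and codimension $q$, and a K\"ahler class $x$ with $x_\F^p=0$ if and only if $p\geq2$ and $q\geq2$. In that case $x$ can be taken to be the class of an ample line bundle.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{positive}. Conversely, let $M$ and $L$ be as in Example \ref{fourfold}. On $M\times\PP^{p-2}\times\PP^{q-2}$ take $T_\F=T_{\F_2}\oplus T\PP^{p-2}$ and $x=c_1(L)+y+y'$, where $y$ and $y'$ are the hyperplane classes. We have
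$$y'_\F=0,\qquad y^{p-1}=0,\qquad c_1(L)_\F^2=0.$$
So every term in the expansion of $x_\F^p$ vanishes.
\end{proof}

The vanishing can take place well below the top degree.

\begin{corollary}\label{half}
For every $r\geq1$ there are a projective manifold, a regular foliation $\F$ on it of dimension and codimension $2r$, and an ample class $x$ such that $x_\F^{r+1}=0$.
\end{corollary}

\begin{proof}
Take the product of $r$ copies of Example \ref{fourfold}, with $x=x_1+\dots+x_r$, where $x_i$ is the class of $L$ on the $i$-th factor. Each monomial of degree $r+1$ contains some $x_i^2$, and $(x_i)_\F^2=0$.
\end{proof}

\begin{rmk}
If $\B$ is replaced by its compact dual $\PP(H)$, the leaves of $\F_2$ become blow-ups of $\PP^m$ at a point, and their degree is positive on the whole ample cone. For $m$ even, the polynomial giving this degree is the one in Theorem \ref{main}, up to the factor $v$. What changes is the ample cone: $\lambda$ is negative on $\PP(H)$ and positive on $W$.
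\end{rmk}

\section{Residues of ample bundles and Bondal's conjecture}\label{res}

\subsection{Restriction to a hypersurface}

By Lemma \ref{bott}, an ample line bundle never has a partial connection along a regular foliation. We now show that it can acquire one after restriction to a hypersurface. The only singularities of the restricted foliation are tangencies with a regular one.

Let $\F$ be a regular foliation of dimension $2$ on a projective manifold $M$, and let $S=\{s=0\}$ be a smooth hypersurface. Consider the map
$$\delta:\Omega^1_S\longrightarrow K_\F(S)|_S,\qquad\eta\longmapsto\Big(\eta\wedge\frac{ds}{s}\Big)\Big|_{T_\F}.$$
It vanishes exactly on the set $\Sigma$ where $T_\F\subset TS$. Off $\Sigma$ it defines the foliation by curves $\F|_S$. A partial connection on a line bundle $L$ along $\F|_S$ is a $\C$-linear map $\nabla:L|_S\to K_\F(S)\otimes L|_S$ with $\nabla(ft)=\delta(df)\otimes t+f\nabla t$. It is required to be holomorphic along $\Sigma$ as well.

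\begin{thm}\label{connection}
Let $L$ be ample and let $S\in|L^d|$ be smooth, with $d$ large. Then $L|_S$ has a partial connection along $\F|_S$ if and only if $c_1(L)_\F^2=0$.
\end{thm}

\begin{proof}
Take $d$ so large that $H^1(M,K_\F(S))=0$. The connecting map
$$\partial:H^1\big(S,K_\F(S)|_S\big)\longrightarrow H^2(M,K_\F)$$
is then injective. Let $g_{ij}$ be transition functions of $L$, and let $s_i=g_{ij}^ds_j$ be local equations of $S$. The obstruction to a partial connection is the class of the cocycle $\delta(d\log g_{ij})$. This cocycle lifts to the cochain
$$c_{ij}=(d\log g_{ij}\wedge d\log s_j)|_{T_\F}$$
with values in $K_\F(S)$. Its coboundary is
$$c_{jl}-c_{il}+c_{ij}=\big(d\log g_{ij}\wedge d\log(s_j/s_l)\big)\big|_{T_\F}=\big(d\log g_{ij}\wedge d\log g_{jl}^{d}\big)\big|_{T_\F}.$$
This represents a non-zero multiple of $c_1(L)_\F^2$. The theorem follows from the injectivity of $\partial$.
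\end{proof}

\begin{corollary}
In Example \ref{fourfold}, let $S\in|L^d|$ be smooth, with $d$ large. Then the ample bundle $L|_S$ has a holomorphic partial connection along $\F_2|_S$. No such example arises from a regular foliation by surfaces on a projective threefold.
\end{corollary}

\begin{proof}
Combine Theorem \ref{connection} with Theorems \ref{main} and \ref{positive}.
\end{proof}

In this example $\F_2|_S$ has codimension two. The connection therefore localizes $c_1(L)^3$ at $\Sigma$, by the construction of \cite{BB}. The residues add up to $d\int_Mc_1(L)^4>0$, although $\F_2|_S$ has two generically independent holomorphic first integrals near each point.

\subsection{Comparison with the Poisson case}

\begin{BC}
Let $X$ be a Fano manifold with a holomorphic Poisson structure, and let $0\leq 2j<\dim X$. Then the locus where the rank is at most $2j$ has a component of dimension at least $2j+1$.
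\end{BC}

We recall how the question of the introduction is related to it; see \cite{Pol,GP,DPPT}. The ample bundle $K_X^{-1}$ is a Poisson module. Suppose that it restricts to a Poisson module on a compact Poisson submanifold $(Y,\pi)$ of constant rank $2r>0$. Let $\F$ be the symplectic foliation of $Y$, and put $x=c_1(X)|_Y$. The module structure forces $\pi^\sharp(x)=0$ in $H^1(Y,TY)$. The contraction of $x^{2r}$ with $\pi^r$ is a multiple of the contraction of $x^{2r-1}$ with $\pi^{r-1}\wedge\pi^\sharp(x)$, so it vanishes. As $\pi^r$ trivializes $K_\F$, we get $x_\F^{2r}=0$.

A non-vanishing theorem for all regular foliations would thus force the rank to drop on $Y$. Corollary \ref{allpq} shows that there is no such theorem in codimension two or more. An argument along these lines has to use further information, such as the symplectic form on the leaves. Our foliations are not symplectic, since $K_{\F_2}=K_W\otimes\OO_M(E)$ has negative degree on the lines contracted by $b$. They give no counterexample to the conjecture.

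\end{document}
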